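\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}

\title{Arnold diffusion for a complete family of perturbations\\
with arbitrarily many harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pendulum and $n\ge1$ rotors are coupled by $\e\cos q\,g(\varphi,s)$, where $g$ is an
arbitrary real-analytic periodic function of the rotor angles and of time. We show that the
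actions can follow every path in $\R^n$, along trajectories close to the separatrix, if and
only if the harmonics of $g$ span $\R^{n+1}$. The drift takes a time
$O(\e^{-1}\log\e^{-1})$. No genericity is assumed, and the Melnikov potential may have only
degenerate critical points. The proof combines a rigidity property of homoclinic excursions
with at most three loops and a shadowing method that does not require transversality.

\medskip\noindent MSC numbers: 37J40

\noindent\emph{Keywords}: Arnold diffusion, Melnikov potential, multi-loop homoclinic orbits,
diffusion time
\end{abstract}

\section{Introduction}
\subsection{Main result}

The object of this paper is the \emph{a priori unstable} Hamiltonian
\begin{equation}\label{eq:H}
H_\e=\pm P(p,q)+\frac{|I|^2}{2}+\e\cos q\;g(\varphi,s),\qquad P=\frac{p^2}{2}+\cos q-1,
\end{equation}
where $I\in\R^n$, $\varphi\in\T^n$, $\T=\R/2\pi\Z$, and $s\in\T$ is the time. Put
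$\phi=(\varphi,s)$ and write $g=\sum g_ke^{ik\cdot\phi}$. The \emph{harmonics} of $g$ are the
vectors $k\in\Z^{n+1}$ with $g_k\neq0$.

Delshams and Schaefer \cite{DS18} proved global instability when $n=1$ and
$g=a_1\cos(k\cdot\phi)+a_2\cos(l\cdot\phi)$, with $a_1a_2\ne0$ and $k,l$ independent. We treat
every analytic $g$ and every $n$, and we bound the time.

\begin{theorem}\label{thm:main}
Let $n\ge1$, let $g:\T^{n+1}\to\R$ be real-analytic, and take either sign in \eqref{eq:H}.
Suppose that the harmonics of $g$ span $\R^{n+1}$. Given a continuous path
$\chi:[0,1]\to\R^n$ and $\rho>0$, there are $\e^*,C>0$ such that for each $0<\e<\e^*$ some
trajectory satisfies
\[
|I(t)-\chi(r(t))|<\rho,\quad |P(t)|\le C\e\quad(0\le t\le T),\qquad
T\le\frac C\e\log\frac1\e,
\]
where $r:[0,T]\to[0,1]$ is an increasing homeomorphism.

If the harmonics do not span $\R^{n+1}$, this conclusion is false, even without the bound on
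$T$.
\end{theorem}

\begin{corollary}
Let $n=1$, let $g$ be any real-analytic function with at least two independent harmonics, and
let $I^*>0$. For all small $\e>0$ some trajectory goes from $I\le-I^*$ to $I\ge I^*$ in time
$O(\e^{-1}\log\e^{-1})$.
\end{corollary}

\begin{remark}
The order of $T$ cannot be lowered. For the sign $+$ and any trigonometric polynomial $g$,
Berti, Biasco and Bolle \cite[Theorem 1.2]{BBB} show that a trajectory starting in a given
bounded set needs a time at least $c\,\e^{-1}\log\e^{-1}$ to change $I$ by a given amount.
\end{remark}

Section~\ref{sec:inner} contains the averaging estimates. Section~\ref{sec:outer} describes
the homoclinic excursions and realizes them by trajectories. Theorem~\ref{thm:main} is proved
in Section~\ref{sec:diffusion}, using Section~\ref{sec:exceptional} for a kind of resonance
that cannot be avoided when $n=1$. The rigidity property is proved in the Appendix.

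\subsection{Necessity of the assumptions}\label{sec:necessity}

Suppose that a nonzero $(\xi,\xi_0)\in\R^n\times\R$ is orthogonal to all harmonics. Then
\[
\frac{d}{dt}(\xi_0H_\e-\xi\cdot I)=\e\cos q\,(\xi_0\partial_sg+\xi\cdot\partial_\varphi g)=0 .
\]
Hence the nonconstant function $\xi_0|I|^2/2-\xi\cdot I$ varies by $O(\e+\sup|P|)$ along any
trajectory. This proves the last assertion of Theorem~\ref{thm:main}. From now on the
harmonics span $\R^{n+1}$.

\subsection{Types of excursions}

The scattering maps of \cite{DS17,DS18} come from homoclinic orbits that make one loop along
the separatrix. To first order, these do not suffice for a general $g$. For
$g=\cos(s+\sin\varphi)$ and $I=0$ the Melnikov potential is a multiple of $g$. It has no
isolated critical point, and no single loop changes $I$ at order $\e$.

We therefore also use excursions with two or three loops, so close in time that the pendulum
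has energy of order $\e$ between them. If none of these moves $I$ in a given direction, then
$g$ satisfies a differential identity (Proposition~\ref{prop:rigid}). Away from multiple
resonances the identity can hold only at countably many \emph{exceptional} actions, such as
$I=0$ in the example. For $n\ge2$ we go around them. For $n=1$ we cross them by a second order
effect.

\subsection{About the model and related work}

Diffusion in \emph{a priori unstable} systems is known for generic perturbations, by
geometric methods \cite{DLS,GLS}, variational methods \cite{CY} and the separatrix map
\cite{T04}. Analytic genericity is the subject of \cite{CL,DZ}, and the preprint \cite{Gu}
announces a generic analytic result in the \emph{a priori stable} case. Explicit families with
few harmonics are treated in \cite{DS17,DS18,DGS}.

Two results are closest to ours. Davletshin and Treschev \cite{DT}, building on \cite{T12},
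follow arbitrary paths in any dimension with speed of order $\e/|\log\e|$, for an open dense
set of perturbations. In \cite{BBB} this speed is obtained for trigonometric polynomials, away
from their resonances, if the Melnikov potential has a nondegenerate minimum. These works allow
perturbations of a more general form than \eqref{eq:H}. What Theorem~\ref{thm:main} adds is
that, within the family \eqref{eq:H}, all genericity and nondegeneracy hypotheses are replaced
by a necessary and sufficient condition. As in those works, $\e^*$ depends on the path, so we
do not obtain unbounded trajectories.

Several ingredients have precedents. The recursion \eqref{eq:rec} is the leading part of the
separatrix map \cite{T04,DT}, and its function $E_m$ is a multi-pulse Melnikov function in the
sense of \cite{CKT}. Crossing a resonance like a pendulum with a small torque is an idea of
\cite{DT}. The discs of Section~\ref{sec:discs} imitate the horizontal discs used for complex
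H\'enon-like maps \cite{Du}.

\section{Inner dynamics}\label{sec:inner}

We use the notation
\[
\omega=\omega(I)=(I,1),\qquad N=\log(32/\e),\qquad k=(\hat k,k_0)\in\Z^n\times\Z,
\]
and identify $\xi\in\R^n$ with $(\xi,0)$. Directional derivatives in $\phi$ are written
$\partial_\xi,\partial_\omega$. Actions range over a fixed bounded set and $\e$ is small. The
letters $c,C$ denote positive constants independent of $\e$, which may change from line to
line. The equations of motion are
\begin{equation}\label{eq:motion}
\ddot q=(1\pm\e g)\sin q,\qquad\dot\phi=\omega(I),\qquad
\dot I=-\e\,\partial_\varphi g+\dot\Pi,\qquad \dot\Pi:=\e(1-\cos q)\,\partial_\varphi g .
\end{equation}
On the invariant manifold $p=q=0$ we have $\dot\Pi=0$. We call the increment $\Delta\Pi$ over
a time interval the \emph{impulse}.

A \emph{resonance} of $I$ is a primitive vector $k$, up to sign, with $k\cdot\omega(I)=0$. For
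primitive $k$ with $|k|\le N$, the \emph{slab} of $k$ is
\[
\{I:|k\cdot\omega(I)|<h\},\qquad h=\sqrt\e\,N^4 .
\]
The components of the complement of all slabs are convex. We call them \emph{cells}.

\begin{lemma}\label{lem:avg}
\emph{(a)} If $I$ starts within $O(\sqrt\e)$ of a cell, then
$\Delta I=\Delta\Pi+O(\sqrt\e N^{-4})$ over any time up to $\e^{-1/2}$.

\emph{(b)} Let $k$ be primitive, $|k|\le N$, and $\psi=k\cdot\phi$. In a region where
$|l\cdot\omega|\ge N^{-C}$ for all $l\notin\Z k$ with $|l|\le N$, there is a function
$y(I,\phi)$ such that
\[
\dot\psi=k\cdot\omega(I)=y+O(\e N^{C}),\qquad
\dot y=-\e W'(\psi)+\hat k\cdot\dot\Pi+O(\e^{1+c}).
\]
Here $W$ is $2\pi$-periodic and bounded in $C^2$, uniformly in $k$ and $\e$.
\end{lemma}

\begin{proof}
Put $J=I+\e\sum\hat l\,g_le^{il\cdot\phi}/(l\cdot\omega(I))$, summed over $0<|l|\le N$, and
omit the multiples of $k$ in case (b). Differentiating the exponentials cancels the
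corresponding terms of $-\e\partial_\varphi g$. The $g_l$ decay exponentially, so the terms
with $|l|>N$ contribute $O(\e^{1+c})$ to $\dot J$.

In case (a), $|\dot I|\le C\e$ keeps all divisors above $h/2$. Thus $J-I=O(\e/h)$ and
$\dot J=\dot\Pi+O(\e^2/h^2)$, which gives the claim. In case (b) take $y=k\cdot\omega(J)$ and
$W=|\hat k|^2\sum_{0<|jk|\le N}g_{jk}e^{ij\psi}$.
\end{proof}

\begin{lemma}\label{lem:segment}
For almost every pair of points of $\R^n$, each point of the segment joining them has at most
one resonance. Moreover, for small $\e$ the endpoints lie in cells, and the hypothesis of
Lemma~\ref{lem:avg}(b) holds within distance $\e^{1/4}$ of the part of the segment that lies
in the slab of $k$.
\end{lemma}

\begin{proof}
Let $k,l$ be independent and $K=|k|+|l|$. If $\hat k,\hat l$ are dependent, then
$(k\cdot\omega)\hat l-(l\cdot\omega)\hat k$ is a nonzero integer vector, so
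$|k\cdot\omega|+|l\cdot\omega|\ge1/K$. Otherwise the set where
$|k\cdot\omega|+|l\cdot\omega|<r$ lies within $Kr$ of an affine subspace of codimension two,
and a random segment meets it with probability $O(Kr)$. By the Borel--Cantelli lemma, on
almost every segment $|k\cdot\omega|+|l\cdot\omega|\ge cK^{-2n-4}$ for all independent $k,l$.
Almost every endpoint satisfies $|k\cdot\omega|\ge c|k|^{-n-2}$ for all $k\ne0$. These two
bounds give the lemma.
\end{proof}

\section{Homoclinic excursions}\label{sec:outer}

\subsection{Melnikov potential and gates}

On both separatrices $\pm q_0(t)$, where $q_0=4\arctan e^t$, the function $1-\cos q$ equals
$\varkappa(t)=2/\cosh^2t$. The Melnikov potential is
\[
\cL(I,\phi)=\int_\R\varkappa(t)\,g(\phi+t\omega)\,dt
=\sum_k\hat\varkappa(k\cdot\omega)\,g_ke^{ik\cdot\phi},\qquad
\hat\varkappa(\nu)=\frac{2\pi\nu}{\sinh(\pi\nu/2)}>0 .
\]
Fix $I$, omit it from the notation, and put $M=\partial_\omega\cL$. A \emph{line} is a set
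$\phi+\R\omega$. Its closure is a \emph{fibre}, that is, a coset of the subtorus
$S=\overline{\R\omega}$. For a parameter $\alpha\in\T^{n+1}$ and a point $\phi_1$ define
\begin{equation}\label{eq:rec}
E_0=0,\qquad E_j=E_{j-1}+M(\phi_j),\qquad\phi_{j+1}=\phi_j+\alpha-\omega\log|E_j| .
\end{equation}
For trajectories, $\alpha$ will be $N\omega(I)$, so all its values must be handled.

\begin{definition}
The point $\phi_1$ is an \emph{$m$-gate} for $(I,\alpha)$ if $E_1,\dots,E_{m-1}\ne0$, and
$E_m$ vanishes and changes sign at $\phi_1$ along the line through $\phi_1$. Its \emph{gain}
is $\Gamma=\sum_{j=1}^m\partial_\varphi\cL(\phi_j)$.
\end{definition}

The zero may have any odd order. In particular, if $\cL$ is not constant on a line, each of
its local extrema there is a $1$-gate.

\begin{lemma}\label{lem:two}
Let $y_1,y_2$ be $1$-gates with $y_2\in y_1+\alpha+S$. There is a sequence of $2$-gates
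$\phi_1=y_1+\tau\omega$ with $\tau\to0$, $\phi_2\to y_2$, and $E_1$ of either prescribed sign.
\end{lemma}

\begin{proof}
Take $T_i\to\infty$ with $y_1+\alpha+T_i\omega\to y_2$, and a small $\eta>0$. For large $i$
there is an interval of small $\tau$ on which $E_1=M(y_1+\tau\omega)$ has the prescribed sign
and $-\log|E_1|$ runs over $[T_i-\eta,T_i+\eta]$. The values of $E_2$ at its ends tend to
$M(y_2\pm\eta\omega)$, which have opposite signs. So the interval contains a $2$-gate. There
$M(\phi_2)=-E_1\to0$, which forces $\phi_2\to y_2$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Fix $I$, $\alpha$ and $\xi\in\R^n\setminus\{0\}$, and put $D=\partial_\xi\cL$. If
$\xi\cdot\Gamma\le0$ for all $m$-gates with $m\le3$, then
\begin{equation}\label{eq:wronski}
D\,\partial_\omega M=M\,\partial_\omega D\quad\text{on }\T^{n+1}.
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app}. An action with at most one resonance is called
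\emph{exceptional} if \eqref{eq:wronski} holds for some $\xi\ne0$.

\begin{lemma}\label{lem:exc}
An exceptional action has a resonance $k$, and
$\partial_\xi g=\lambda(k\cdot\phi)\,\partial_\omega g$ with $\lambda:\T\to\R$ analytic and
nonconstant. There are at most countably many exceptional actions.
\end{lemma}

\begin{proof}
Since the harmonics span, $M\not\equiv0$. By \eqref{eq:wronski}, on each fibre where
$M\not\equiv0$ we have $D=\lambda M$ with $\lambda$ constant. Let $g^\nu$ be the sum of the
terms of $g$ with $l\cdot\omega=\nu$. Comparing frequencies along lines gives
\[
\partial_\xi g^\nu=i\nu\lambda\,g^\nu\quad\text{for all }\nu,\qquad\text{hence}\qquad
\partial_\xi g=\lambda\,\partial_\omega g .
\]
The function $\lambda$ is not constant, since otherwise $\xi-\lambda\omega\neq0$ would be
orthogonal to all harmonics. So there is more than one fibre, and $I$ has a resonance $k$. The
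fibres are the level sets of $\psi=k\cdot\phi$.

For a harmonic $l$ write $g^{l\cdot\omega}=e^{il\cdot\phi}f_l(\psi)$. The function $f_l$
depends only on $g$, $k$ and $l$, and
\[
(k\cdot\xi)\,f_l'=i\,(\lambda\,l\cdot\omega-l\cdot\xi)\,f_l .
\]
Some harmonic has $l\cdot\omega\ne0$, and $\lambda$ is not constant, so $k\cdot\xi\ne0$. Then
each $|f_l|$ is a nonzero constant, and $\lambda$ is analytic on $\T$. Moreover
$(k\cdot\xi)(f_l'/f_l)'=i\lambda'\,l\cdot\omega$. Thus $g$ and $k$ determine the numbers
$l\cdot\omega$ up to a common factor. As the harmonics span, they determine $I$.
\end{proof}

\subsection{Discs of trajectories}\label{sec:discs}

By the convergence of the Birkhoff normal form \cite{Mo}, near the saddle there are
real-analytic coordinates $z=(u,v)$, with linear part $(\dot q+q,\dot q-q)/\sqrt2$, in which
$P=uv+O((uv)^2)$ is a function of $uv$ and
\begin{equation}\label{eq:uv}
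\dot u=(1+O(uv))\,u+O(\e|z|),\qquad \dot v=-(1+O(uv))\,v+O(\e|z|).
\end{equation}
The separatrices leave the saddle as $(\pm\sqrt{32}\,e^{t},0)$ and return as
$(0,\pm\sqrt{32}\,e^{-t})$. We also allow complex solutions, always with real time and small
$\operatorname{Im}\varphi$.

Let $\delta>0$ be small. The cone $|u|\ge|v|$ is forward invariant. Inside it $|u|$ grows, and
outside it $|v|$ decays, at rate at least $1/2$. So if $|z|\le10\delta$ on $[t',t'']$, then
\begin{equation}\label{eq:saddle}
|z(t)|\le C\delta\,\bigl(e^{-(t-t')/2}+e^{-(t''-t)/2}\bigr).
\end{equation}
We measure the energy of the pendulum by
\begin{equation}\label{eq:E}
E=(1-\cos q)\,g\mp P/\e,\qquad\text{so that}\qquad\dot E=(1-\cos q)\,\partial_\omega g .
\end{equation}
By \eqref{eq:saddle}, during a stay near the saddle, however long, $E$ changes by
$O(\delta^2)$ and the impulse is $O(\e\delta^2)$.

\begin{definition}
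Fix $\delta$ and an integer $d$. A \emph{disc} at time $t$ is a family of initial conditions,
holomorphic in $|\zeta|<1$ and real for real $\zeta$, such that:
\begin{itemize}
\item $u/\delta$ is a Blaschke product of odd degree at most $d$, and $|v|\le\e$;
\item the values of $(\varphi,I)$ have diameter at most $\e^{1/3}$ in the norm
$|\varphi|+|I|/\sqrt\e$.
\end{itemize}
Its \emph{position} is the value of $(I,\phi)$ at $\zeta=0$. Its \emph{real members} are the
trajectories with real $\zeta$. A \emph{descendant} is a disc at a later time obtained by
flowing a subfamily, real members coming from real members.
\end{definition}

We shall build a finite chain of descendants, choosing each step according to the current
position. Any real member of the last disc belongs to all the discs of the chain. The constants
are chosen in this order: finitely many gates with their neighbourhoods, then $d$ large and
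$\delta$ small, then $\e$.

\begin{lemma}[Waiting]\label{lem:wait}
A disc has a descendant after any time $\theta\in[1,2]$, and hence after any time $\ge1$,
whose members stay in $|z|\le10\delta$ meanwhile. At each step, passing to the subfamily
multiplies the diameter of the image of any holomorphic function by at most
$\vartheta=\vartheta(d)<1$.
\end{lemma}

\begin{proof}
For later use, assume only that $u/r$ is a Blaschke product of odd degree at most $d$, where
$r\le\delta$ is independent of $\e$, and that $v=O(\e)$. Put $r'=\min(2r,\delta)$. After time
$\theta$ the new coordinates satisfy $u'=e^\theta u+O(\e)$ and $|v'|\le|v|/2+C\delta\e$.

By Rouch\'e's theorem, $u'$ has as many zeros as $u$. The set $\{|u'|<r'\}$ lies in
$\{|u|\le0.8\,r\}$. Its components are simply connected by the maximum principle, and $u'$
maps each of them properly onto the disc of radius $r'$. Conjugation permutes them and their
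degrees have odd sum. So one component $\Omega$ is symmetric and has odd degree. Parametrize
it by a Riemann map that commutes with conjugation.

The connected set $\Omega$ is covered by the pseudo-hyperbolic discs of radius $0.8^{1/d}$
about the zeros of $u$. Hence an automorphism of the unit disc sends any two of its points to
$\pm\zeta_0$ with $|\zeta_0|\le\vartheta(d)<1$. The Schwarz lemma, applied to
$f(\zeta)-f(-\zeta)$, gives the contraction of diameters.

Finally, by \eqref{eq:motion} the diameter of $(\varphi,I)$ grows by at most $C\sqrt\e$ per
unit time, and $\vartheta\e^{1/3}+C\sqrt\e\le\e^{1/3}$.
\end{proof}

\subsection{Construction of the excursions}

A \emph{loop} of a real trajectory is a passage through $q=\pi \pmod{2\pi}$.

\begin{lemma}[Moves]\label{lem:move}
Let $\phi_1$ be an $m$-gate for $(I_*,\alpha_*)$, with data $\phi_j,E_j,\Gamma$, and let
$\eta>0$. There is a neighbourhood $G$ of $(I_*,\alpha_*,\phi_1)$ such that the following holds
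for $d$ large, $\delta$ small and then $\e$ small.

Every disc with $(I,N\omega(I),\phi)\in G$ has a descendant $mN+O(1)$ later. Its real members
keep $P=O(\e)$ and make exactly $m$ loops meanwhile, at times $t_j$ with
$t_{j+1}-t_j=N+O(1)$. They satisfy $|\phi(t_j)-\phi_j|\le\eta$ and
$|\Delta\Pi-\e\Gamma|\le\eta\e$, and $|E-E_j|\le\eta$ midway between $t_j$ and $t_{j+1}$.
\end{lemma}

\begin{proof}
Start \eqref{eq:rec} at $\phi_1+\tau\omega$ and read $\log|E_j|$ as a branch of
$\log(\pm E_j)$. For small $\rho_0$ the result is holomorphic on $|\tau|\le\rho_0$, varies
there by much less than $\eta$, and $E_m$ vanishes only at $\tau=0$. Let $d$ be at least the
order of this zero.

Choose a neighbourhood $G'$ of $(I_*,\alpha_*,\phi_1)$ on which these functions change very
little. In particular $|E_m|\ge c$ on $|\tau|=\rho_0$, and $E_m$ has the same odd number of
zeros inside. Take $G$ relatively compact in $G'$.

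Let the disc be at time $0$, with position $(I,\phi)$ and $\omega=\omega(I)$. For $t=O(N)$ all
its members have phase $\phi+t\omega+O(\e^{1/3})$. Below, the constants in $O(\delta)$,
$O(\delta^2)$ and $O(\e\delta)$ do not depend on $\delta$.

\emph{Launch.} Put $t_\delta=\log(\sqrt{32}/\delta)$. By Dirichlet's theorem there is
$L\in[t_\delta+3,C(d,\delta)]$ such that $(I,N\omega,\phi+iL\omega)\in G'$ for $i=1,\dots,d$.
The sets $\{\sqrt{32}\,e^{-iL-\tau}:|\tau|\le\rho_0\}$ are disjoint and lie in $|u|<\delta$.
Since $u$ has at most $d-1$ critical values, one of these sets contains none. The degree is
odd, so over that set $u$ has an inverse branch that is real for real $\tau$.

We obtain a subfamily with $u(0)=\sqrt{32}\,e^{-t_1}$, $t_1=iL+\tau$, and $E(0)=O(\delta)$. In
the rest of the proof, $E_j$ refers to \eqref{eq:rec} with parameters $(I,N\omega)$ and
initial point $\phi+t_1\omega$.

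\emph{One loop.} Suppose that at some time $t$ we have $u=\pm\sqrt{32}\,e^{t-t_j}$, where
$t_\delta\le\operatorname{Re}t_j-t=O(1)$ and $\operatorname{Im}t_j$ is small. Suppose also
that $v=O(\e)$, that $E=E_{j-1}+O(\delta)$, and that $\phi+t_j\omega$ is within $O(\delta)$ of
the $j$th point of the recursion. Until $t'=\operatorname{Re}t_j+t_\delta$ the pendulum stays
$O(\e)$-close to $\pm q_0(\cdot-t_j)$. Integrating \eqref{eq:E} gives
\[
E(t')=E_{j-1}+M(\phi+t_j\omega)+O(\delta)=E_j+O(\delta).
\]
Likewise the impulse is $\e\,(\partial_\varphi\cL(\phi+t_j\omega)+O(\delta))$.

\emph{One passage near the saddle.} At time $t'$ we have
$v=\pm\sqrt{32}\,e^{t_j-t'}+O(\e)$ and $uv=\pm\e(E_j+O(\delta))$. While $|z|\le10\delta$ the
function $E$ stays bounded, so $uv=O(\e)$. Variation of constants in \eqref{eq:uv} then gives
\[
u(t)=e^{t-t'}\bigl(u(t')+O(\e\delta)\bigr),\qquad v(t)=e^{t'-t}v(t')+O(\e\delta).
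\]
Since $e^N=32/\e$, the first equation reads
\begin{equation}\label{eq:exit}
u(t)=\pm\sqrt{32}\;e^{t-t_j-N}\,(E_j+O(\delta)).
\end{equation}
If $j<m$, then $E_j$ is bounded away from zero. When $|u|$ reaches $\delta$, the hypotheses of
the previous paragraph therefore hold with $t_{j+1}=t_j+N-\log(\pm E_j)+O(\delta)$. This
reproduces \eqref{eq:rec}.

\emph{The new disc.} By \eqref{eq:exit} with $j=m$, there is a time $mN+O(1)$ at which
$|u|\le\delta$ and $v=O(\e)$ for $|\tau|\le\rho_0$, while $|u|\ge2r$ on $|\tau|=\rho_0$, with
$r=c\delta$. By Rouch\'e's theorem $u$ has an odd number of zeros, at most $d$.

Restrict to a symmetric component of $\{|u|<r\}$ of odd degree. A bounded number of the steps
in the proof of Lemma~\ref{lem:wait} brings $r$ up to $\delta$ and $|v|$ below $\e$. These
steps also restore the bound on the diameter, which has grown by only $O(\sqrt\e N)$.
\end{proof}

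\section{Arnold diffusion}\label{sec:diffusion}

We first group many moves into a \emph{push} in a chosen direction.

\begin{lemma}\label{lem:push}
Let $I_*$ be non-exceptional, with at most one resonance $k_*$. It has a neighbourhood $U$
with the following property. Consider a disc with position $(I,\phi)$, $I\in U$, a unit vector
$\xi$, and $\Theta\in[\e^{-1/4},\e^{-1/2}]$. Assume one of the following:
\begin{enumerate}
\item[(i)] $I_*$ is nonresonant, or $|k_*\cdot\omega(I)|\,\Theta\ge N$;
\item[(ii)] $|k_*\cdot\omega(I)|\,\Theta\le1/N$ and $k_*\cdot\phi\in\mathcal A$. Here
$\mathcal A$ is an arc of length $c$, depending on $(\xi,I,\e)$, which can be kept fixed while
$I$ varies by $\e^{1/4}$.
\end{enumerate}
Then the disc has a descendant $\Theta$ later whose real members satisfy, with $\gamma=1$,
\begin{equation}\label{eq:push}
\xi\cdot\Delta\Pi\ge c\,\gamma\,\e\Theta/N,\qquad|\Delta\Pi|\le C\e\Theta/N .
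\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:rigid}, each pair $(\xi,\alpha)$ has a gate with $\xi\cdot\Gamma>0$.
These pairs form a compact set. So Lemma~\ref{lem:move}, applied to finitely many gates, gives
$U$ and $c$ such that for each $I\in U$ and each $\xi$ there is a ball of phases, of radius
$c$, from which a move with $\xi\cdot\Delta\Pi\ge c\e$ can be made. The ball can be kept fixed
while $I$ varies by $\e^{1/4}$, since $N\omega(I)$ then varies by $o(1)$. In time $\Theta$ the
action varies by only $O(\sqrt\e)$.

The flow of $\omega(I_*)$ is minimal on its fibres. After shrinking $U$, a phase close to the
fibre of the centre of the ball therefore enters the ball after a bounded wait. If $I_*$ is
nonresonant, this covers all phases. Otherwise it covers those with $k_*\cdot\phi$ in an arc
of fixed length. Let $\mathcal A$ be the middle third of that arc.

Make a move whenever possible, with waits of at least $6N$ before and after each. The number of
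moves is at most $\Theta/N$. We claim that it is at least $c\Theta/N$. This is clear if $I_*$
is nonresonant, and in case (ii). In the remaining case $k_*\cdot\phi$ makes at least $cN$
turns, with speed comparable to $w=|k_*\cdot\omega(I)|$. If $w\le c/N$, each turn allows at
least $c/(Nw)$ moves. If $w\ge c/N$, each wait is $O(N)$. This proves the claim.

Each wait adds an impulse $O(\e\delta^2)$, so \eqref{eq:push} follows.
\end{proof}

The substitute at exceptional actions is proved in Section~\ref{sec:exceptional}.

\begin{proposition}\label{prop:exc}
Let $n=1$ and let $I_*$ be exceptional.

\emph{(a)} In a neighbourhood of $I_*$, for $|I-I_*|\ge N^{-2}/2$, case (i) of
Lemma~\ref{lem:push} holds with a function $\gamma(I)\ge N^{-2}/2$. This function is
$CN$-Lipschitz, and $\int dI/\gamma\le C$ over that set.

\emph{(b)} A disc with action within $O(\sqrt\e)$ of one of the points $I_*\pm N^{-2}$ has a
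descendant, at most $CN/\e$ later, with action within $O(\sqrt\e)$ of the other. Meanwhile
$|I-I_*|\le2N^{-2}$.
\end{proposition}

Fix a segment as in Lemma~\ref{lem:segment}. If $n\ge2$, we also require that it contain no
exceptional action. By Lemma~\ref{lem:exc}, almost every segment qualifies. Cover it by
finitely many of the neighbourhoods above. If $n=1$, replace the slab around each exceptional
centre $I_*$ of this cover by the interval $|I-I_*|<N^{-2}$, which meets no other slab.

\begin{lemma}[Crossing a cell]\label{lem:cell}
Let $\ell$ be a straight segment in a cell, within $o(1)$ of the fixed segment. A disc within
$O(\sqrt\e)$ of its initial point has descendants that follow $\ell$ to its end with accuracy
$O(\sqrt\e)$, in time at most
$C\e^{-1}N\bigl(\int_\ell|dI|/\gamma+\sqrt\e N^2\bigr)$.
\end{lemma}

\begin{proof}
Mark points on $\ell$ at spacing $2\sqrt\e$, and mark its end. Push towards the next mark, with
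$\Theta=\e^{-1/2}$, until the distance to it is below $\sqrt\e$. Condition (i) holds because
$h\Theta=N^4$. By Lemma~\ref{lem:avg}(a) and \eqref{eq:push}, each push reduces the distance
by at least
\[
\sqrt\e\,\bigl(c\gamma/N-CN^{-4}-CN^{-2}\bigr).
\]
The last term comes from the component of $\Delta I$ orthogonal to $\xi$. It is absent when
$n=1$, and $\gamma=1$ when $n\ge2$. So each mark takes $O(N/\gamma)$ pushes.
\end{proof}

\begin{lemma}[Crossing a slab]\label{lem:slab}
Consider a slab that has not been replaced. A disc within $O(\sqrt\e)$ of the point where the
segment enters it has a descendant, at most $\e^{-1/2}N^{60}$ later, whose action lies in the
next cell.
\end{lemma}

\begin{proof}
Choose the sign of $k$ so that $k\cdot\omega=-h$ at the entrance. In the stated time $I$ moves
by $O(\sqrt\e N^{60})$, so Lemma~\ref{lem:avg}(b) applies.

We push with $\xi=\hat k/|\hat k|$ and $\Theta=\e^{-1/4}$. If $k=\pm k_*$, we take $k_*=k$ and
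use case (ii) of Lemma~\ref{lem:push}. Otherwise case (i) holds, and we let $\mathcal A$ be
any fixed arc. In both cases, when $\psi\in\mathcal A$ a push increases $\hat k\cdot\Pi$ by at
least $c\e\Theta N^{-3}$.

Let $b:\T\to[0,1]$ be smooth and supported in the middle third of $\mathcal A$, with
$\int b\ge c$ and $|b'|\le C$. Let $\psi_0$ and $\sqrt\e\,Y_0$ be the initial values of $\psi$
and $y$ at $\zeta=0$, so that $Y_0=-N^4+O(N)$. For $a\in[1,2]$ and $\psi\in\R$ put
\begin{equation}\label{eq:Q}
Q(\psi)=\tfrac12Y_0^2+W(\psi_0)-W(\psi)+aN^{-4}\int_{\psi_0}^\psi b .
\end{equation}

\emph{Choice of $a$.} We have $Q\ge1$ for $\psi\ge\psi_0-2\pi$, and $Q\le-1$ for
$\psi\le\psi_0-CN^{12}$. In between,
\[
Q=N^{-4}B\,(F-a),\qquad B=\int_\psi^{\psi_0}b\ge c,
\]
where $F$ does not depend on $a$ and $|F''|\le CN^{12}$. Cut this range into $O(N^{37})$
intervals of length $N^{-25}$. If $|F'|\le N^{-13}$ somewhere in such an interval, its image
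under $F$ has length $O(N^{-38})$. The $N^{-38}$-neighbourhoods of these images have total
measure $O(1/N)$. Take $a$ outside them. Then
\begin{equation}\label{eq:regular}
|Q|+|Q'|\ge N^{-43}\quad\text{on }\R .
\end{equation}

\emph{The rule.} On each real member define $\tilde y$ by $\dot{\tilde y}=\e Q'(\psi)$, with
$\tilde y=y$ initially. The difference $R=\tilde y-y$ satisfies
\[
\dot R=\e aN^{-4}b(\psi)-\hat k\cdot\dot\Pi+O(\e^{1+c}).
\]
Divide time into intervals of length $\Theta$. In each, push if the member $\zeta=0$ has $R>0$
and $\psi\in\mathcal A$ at its start, and wait otherwise.

During one interval $\psi$ varies by $o(1)$ and $R$ by $O(\e^{3/4})$. Among the real members
of a disc, $R$ varies by $O(\e^{5/6}N^C)$. So if $R>\e^{2/3}$, either we push or $b(\psi)$
vanishes throughout the interval. If $R<-\e^{2/3}$, we wait. In both cases $|R|$ increases
from the start to the end of the interval by at most $C(\e^{1+c}\Theta+\e N)$. Summing over
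the intervals gives $R=O(\e^{1/2+c})$, with a smaller $c$.

\emph{The motion.} In the time $\sqrt\e\,t$, the variable $Y=\tilde y/\sqrt\e$ satisfies
\[
\psi'=Y+O(\e^c),\qquad Y'=Q'(\psi),\qquad \tfrac12Y^2=Q(\psi)+O(\e^c)
\]
up to time $N^{60}$. Let $\psi_1$ be the largest zero of $Q$. By \eqref{eq:regular} and
$|Q''|\le C$, we have $Q'\ge N^{-43}/2$ on an interval of radius $cN^{-43}$ about $\psi_1$. To
the right of this interval $Q\ge cN^{-86}$, because $Q\ge N^{-43}$ at its critical points
there.

So $\psi$ travels left with speed at least $cN^{-43}$ until it enters the interval. It cannot
pass the left end, where $Q\le-cN^{-86}$, and it turns back because $Y'\ge N^{-43}/2$. It then
travels right with speed at least $cN^{-43}$. After a time $O(N^{55})$ we get $Y\ge3N^4$. Stop
as soon as the position satisfies $k\cdot\omega\ge2h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

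Approximate $\chi$ within $\rho/4$ by a polygon whose sides are shorter than $\rho/4$ and are
segments of the kind fixed above. Only finitely many gates are involved, so one choice of $d$
and $\delta$ serves for all sides. Start from the disc $u=\delta\zeta$, $v=0$, with $\varphi$
constant and $I$ equal to the first vertex.

Each side crosses $O(N^{n+1})$ slabs, one at a time. Use Lemma~\ref{lem:cell} to reach the
entrance of the first one, and cross it by Lemma~\ref{lem:slab} or
Proposition~\ref{prop:exc}(b). The action is now in the next cell, within $o(1)$ of the side.
Since cells are convex, Lemma~\ref{lem:cell} leads straight to the next entrance, and so on up
to the end of the side.

The cells take a total time $O(N/\e)$. So do the finitely many exceptional intervals. The
other slabs take $O(\e^{-1/2}N^{n+61})$ in all. Any real member of the last disc follows the
sides in order, within $o(1)$, with $P=O(\e)$. Let $r$ be piecewise linear, matching the times
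of arrival at the vertices with their parameters. Together with Section~\ref{sec:necessity},
this proves the theorem. \qed

\section{Exceptional resonances}\label{sec:exceptional}

We prove Proposition~\ref{prop:exc}. Let $k$ be the resonance of $I_*$, with $\hat k>0$. Put
$x=I-I_*$, $\psi=k\cdot\phi$ and $\omega_*=\omega(I_*)$, so that $\dot\psi=\hat kx$. By
Lemma~\ref{lem:exc},
\begin{equation}\label{eq:Lambda}
\partial_\varphi g=\lambda(\psi)\,\partial_{\omega_*}g=\Lambda\,\partial_{\omega(I)}g,\qquad
\Lambda=\frac{\lambda}{1+x\lambda}.
\end{equation}
The same identity holds for $g^2$. Averaging over the closed lines of $\omega_*$ shows that
$g$ has the same mean $g_0$ and the same variance $\varsigma>0$ on all of them.

In particular every fibre contains a $1$-gate. Sign changes persist under perturbation, so
Lemma~\ref{lem:two} and compactness give $e_0>0$ with the following property. For every
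$\alpha$, every fibre contains a $2$-gate with $E_1\in[e_0,1]$ and one with
$E_1\in[-1,-e_0]$. Given $\eta>0$, finitely many of these gates suffice to make a move of
either sign, from any phase, after a bounded wait.

As before, waits of length at least $6N$ precede and follow each move. In the middle of such a
wait, \eqref{eq:saddle} gives $|E|\le C|z|^2/\e=O(\e^2)$. For a move with $m\le2$ loops,
\eqref{eq:saddle} and \eqref{eq:E} then give, between the middles of the two adjacent waits,
\begin{equation}\label{eq:profile}
E(t)=\bar E\,\mathbf 1_{[t_1,t_m]}(t)+O\Bigl(\sum_je^{-|t-t_j|}\Bigr)+O(\e^2),\qquad
|\bar E-E_1|\le\eta .
\end{equation}
The constant in the exponential term does not depend on $\delta$.

\subsection{Approaching the resonance}

Let $|x|\ge N^{-2}/2$ be small. By \eqref{eq:Lambda} we have $\dot\Pi=\e\Lambda\dot E$, and
$\dot\Lambda=\hat kx\,(\lambda'(\psi)+O(x))+O(\e)$. Integrating by parts, a move has impulse
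$-\e\int E\dot\Lambda\,dt+O(\e^3)$.

\emph{One loop.} Take the gate at a maximum $\phi_1$ of $\cL(I_*,\cdot)$ on a fibre. A second
integration by parts gives
\[
\Delta\Pi=\e\hat kx\,\bigl(\lambda'(\psi)\,\Xi+O(\eta+\delta+|x|)\bigr),\qquad
\Xi=\int_\R t\,\varkappa(t)\,\partial_{\omega_*}g(\phi_1+t\omega_*)\,dt .
\]
The number $\Xi$ is obtained from $\cL$ by the Fourier multiplier
\[
\frac{\nu\hat\varkappa'(\nu)}{\hat\varkappa(\nu)}=1-\frac{\pi\nu}2\coth\frac{\pi\nu}2
=-\sum_{j\ge1}\frac{2\nu^2}{\nu^2+4j^2}
=\sum_{j\ge1}2j\int_\R(e^{i\nu t}-1)\,e^{-2j|t|}\,dt .
\]
Therefore
\[
\Xi=\sum_{j\ge1}2j\int_\R\bigl(\cL(\phi_1+t\omega_*)-\cL(\phi_1)\bigr)e^{-2j|t|}\,dt<0 .
\]
Since $\lambda'$ takes both signs, an impulse of either sign and of size at least $c\e|x|$ is
available on a fixed arc of values of $\psi$.

\emph{Two loops.} By \eqref{eq:profile}, with $\psi$ evaluated at the first loop,
\[
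\Delta\Pi=\e\bar E\,\bigl(\lambda(\psi)-\lambda(\psi+\hat kNx)\bigr)+O(\e x).
\]
Let $\varpi$ be the least period of $\lambda$, and write
$\|\beta\|=\operatorname{dist}(\beta,\varpi\Z)$. The functions
$(\lambda-\lambda(\cdot+\beta))/\|\beta\|$ have mean zero and lie in a compact subset of
$C^1(\T)\setminus\{0\}$. So an impulse of either sign and of size at least
$\e(c\|\hat kNx\|-C|x|)$ is available on an arc of length $c$.

Use the better of the two moves in the proof of Lemma~\ref{lem:push}. This gives
\eqref{eq:push} with $\gamma=|x|+\|\hat kNx\|$. The period of $\|\hat kNx\|$ centred at $x=0$
contributes $O(N^{-1}\log N)$ to $\int dx/\gamma$. The $j$th period, $1\le|j|\le CN$,
contributes $O(N^{-1}\log(2+N/|j|))$. The sum is bounded, which proves (a).

\subsection{Crossing the resonance}

We go from $x<0$ to $x>0$. The other direction is symmetric. Put $Z=g-g_0-E$. Then
$\dot Z=\cos q\,\partial_\omega g$, so $\dot x=-\e\Lambda\dot Z$. Since
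$\partial_x\Lambda=-\Lambda^2$, the function
\[
X=x+\e\Lambda Z-\tfrac12\e^2\Lambda^3Z^2
\quad\text{satisfies}\quad
\dot X=\e\hat kx\lambda'Z+O\bigl(\e(|x|+\e)^2\bigr).
\]
Put $Y=X/\e$ and use the slow time $\e\hat kt$. For $|x|\le2N^{-2}$,
\[
\psi'=Y-\lambda Z+o(1),\qquad Y'=\lambda'Z\,(Y-\lambda Z)+o(1+|Y|).
\]

Divide the original time into blocks of length $N^{3/2}$. In a block, $\psi$ changes by $o(1)$
and $Y$ by $o(1+|Y|)$. We use only two-loop moves, and end each block with a wait of length
$N^{5/4}$. By the contraction in Lemma~\ref{lem:wait}, the members that remain after this wait
had the same $X$ up to $\e^2$ at its beginning. So $Y$ is known up to $o(1+|Y|)$ when we plan
the next block.

Write $\langle\cdot\rangle$ for the average over a block. By \eqref{eq:profile},
$\langle Z\rangle=-\langle E\rangle+o(1)$ and
$\langle Z^2\rangle=\varsigma+\langle E^2\rangle+o(1)$. Hence, up to errors $o(1+|Y|)$,
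\begin{equation}\label{eq:slow}
\langle\psi'\rangle=Y+\lambda\langle E\rangle,\qquad
\langle Y'\rangle=-\lambda'Y\langle E\rangle-\lambda\lambda'\bigl(\varsigma+\langle E^2\rangle\bigr).
\end{equation}

\emph{The range $|Y|\ge Y_1$.} Here $Y_1$ is a large constant. Fill each block with moves for
which $E_1$ has the sign of $-\lambda'Y$. Then $|\langle E\rangle|\ge e_0/20$, and
\[
\langle Y'\rangle\ge(c|\lambda'|-o(1))\,|Y|-C,
\]
with $c,C$ independent of $\eta$. If $Y_1$ is large, each turn of $\psi$ increases $Y$ by an
amount between two positive constants, and lasts a slow time $O(1/|Y|)$. As $|Y|\le1/\e$, each
of the ranges $Y\le-Y_1$ and $Y\ge Y_1$ is traversed in slow time $O(N)$. This is $O(N/\e)$ in
the original time.

\emph{From $-Y_1$ to $Y_1$.} By choosing the numbers of moves of each sign in a block, we can
obtain $\langle E\rangle=O(\eta)$ and $\langle E^2\rangle=f+O(\eta)$ for any prescribed
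$f\in[0,2c_0]$. Here $c_0>0$ depends only on $e_0$. Since $\lambda^2$ is not constant, there is
a smooth nonzero $f_0:\T\to[0,c_0]$ supported where $\lambda\lambda'<0$. Prescribe
$f=af_0(\psi)$ with $a\in[1,2]$. Up to $O(\eta)$, system \eqref{eq:slow} becomes
\[
\psi'=Y,\qquad Y'=-W'(\psi)+a\,b(\psi),\qquad W=\varsigma\lambda^2/2,\quad
b=-\lambda\lambda'f_0\ge0 .
\]

Take initial data $(\psi_0,Y_0)$ with $|Y_0+Y_1|\le1$. Along the solution $Y^2/2=Q(\psi)$,
where $Q$ is given by \eqref{eq:Q} without the factor $N^{-4}$. For $Y_1$ large, $Q>0$ on
$[\psi_0-2\pi,\infty)$. To the left of this interval $Q=B(F-a)$ as before. By Sard's theorem we
can take for $a$ a regular value of $F$. The zeros of $Q$ are then simple, so the solution
turns back and reaches $Y>Y_1+1$ in finite time.

The initial data form a compact set. So finitely many values of $a$ and a bounded slow time
suffice, independently of $\eta$. For small $\eta$, Gronwall's inequality shows that the real
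members reach $Y\ge Y_1$ as well. This proves (b). \qed

\appendix
\section{Proof of Proposition~\ref{prop:rigid}}\label{app}

We may assume $M\not\equiv0$. The hypothesis says that $\sum_jD(\phi_j)\le0$ at every $m$-gate
with $m\le3$. Put $a_l=\partial_\omega^l\cL/l!$. The set $\Sigma_j=\{a_j=0,\ a_{j+1}\ne0\}$ is
an analytic hypersurface transverse to $\omega$.

A \emph{sheet} of odd order $j$ is a connected open subset of $\Sigma_j$ on which
$a_1=\dots=a_j=0$ and $D=0$. It is a \emph{valley} if $\mu:=(j+1)a_{j+1}$ is positive. All
points of a sheet are $1$-gates.

\paragraph{Step 1. The fibres that meet a valley form an open dense set.}
Openness follows from transversality. For density we use the following observation.

\begin{itemize}
\item[$(*)$] Let $K$ be compact. The right derivative in $\sigma$ of the maximum of $\cL$ on
$K+\sigma\xi$ is the value of $D$ at some maximum point. So it is $\le0$ whenever all maximum
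points are $1$-gates. The same holds for the minimum.
\end{itemize}

The fibres on which $\cL$ is not constant are dense. Let $L$ be one of them, and let $A$ be the
closure of $L+\R\xi$. By analyticity, $\cL$ is constant on $L+\sigma\xi$ only for isolated
$\sigma$. By $(*)$, its maximum and minimum on $L+\sigma\xi$ do not increase with $\sigma$.
They are almost periodic, hence constant. So $\cL$ has the same extreme values $m_-<m_+$ on all
fibres in $A$.

Fix $m_0\in(m_-,m_+)$ and put $\cM=\{z\in A:\cL(z)=m_-\}$. By compactness, every line near $A$
meets $\{\cL>m_0\}$ with bounded gaps. For $\phi$ near $\cM$, let $w(\phi)$ be the minimum of
$\cL$ on the largest segment of the line that contains $\phi$ and lies in $\{\cL\le m_0\}$. Let
$\pi(\phi)$ be the first point of that segment where the minimum is attained. It is a
$1$-gate.

A limit of such segments lies in $\{\cL\le m_0\}$, so $w$ is lower semicontinuous. Choose
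$r>0$ so small that $\cL\le m_0-c$ within distance $2r$ of $\cM$. By Fatou's lemma,
\[
\bar w(z)=\int_{|x|<r}w(z+x)\,dx
\]
is lower semicontinuous on $\cM$.

Let $z\in\cM$. It is a strict local minimum on its line. Applying $(*)$ to short segments about
$z$ gives, for small $\sigma>0$, points $z_\sigma=z+\sigma\xi+\tau(\sigma)\omega\in\cM$ with
$\tau(\sigma)\to0$. Now translate by $\sigma\xi$ the segment from $z+x$ to $\pi(z+x)$. For
small $\sigma$, uniformly in $x$, the values of $\cL$ at its ends stay below $m_0-c/2$. Any
higher maximum is interior, so by $(*)$ the segment stays in $\{\cL\le m_0\}$. Hence
$w(z_\sigma+x)\le\cL(\pi(z+x)+\sigma\xi)$, and
\begin{equation}\label{eq:descent}
\bar w(z_\sigma)\le\bar w(z)+\sigma\int_{|x|<r}D(\pi(z+x))\,dx+C\sigma^2 .
\end{equation}
The integrand is $\le0$.

The minimum of $\bar w$ over the points of $\cM$ in a fibre is a lower semicontinuous function
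on $A/S$. By \eqref{eq:descent} its right Dini derivatives along $\xi$ are $\le0$, so it does
not increase along $\xi$. Its minimum set is therefore closed and forward invariant under a
minimal flow, and equals $A/S$. In particular $L$ contains a point $z$ that minimizes $\bar w$
on $\cM$. At this point \eqref{eq:descent} forces $D(\pi(z+x))=0$ for almost every $x$.

Thus, in any neighbourhood of $L$, the lines that carry a local minimum with $D=0$ fill a set
of positive measure. So for some odd $j$, a connected piece of $\Sigma_j\cap\{a_{j+1}>0\}$ in
that neighbourhood has a subset of positive measure on which $a_1,\dots,a_j$ and $D$ vanish. By
analyticity this piece is a valley.

\paragraph{Step 2. Expansion near a sheet.}
On $\Sigma_j$ define the function $\lambda$ by requiring that $\cX=\xi-\lambda\omega$ be
tangent to $\Sigma_j$. Let $Y$ be a sheet and $y\in Y$. Differentiate
$\cL(y+\tau\omega)=\sum a_l(y)\tau^l$ along $\cX$. Since $\cX a_0=D-\lambda M=0$ on $Y$,
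\[
D(y+\tau\omega)-\lambda(y)\,M(y+\tau\omega)=\sum_{l>j}(\cX a_l)(y)\,\tau^l .
\]
If the right side vanishes identically for one sheet, then \eqref{eq:wronski} holds on an open
set, hence everywhere. We assume that this never happens and derive a contradiction.

Let $i>j$ be the first index with $\cX a_i\not\equiv0$ on $Y$, and put $\beta=i/j>1$. For real
$M$ we write $M^\beta=(M^{1/j})^i$, using the real odd root. Since
$M=\mu\tau^j(1+O(\tau))$, at the point $y+\tau\omega$ we have
\begin{equation}\label{eq:expansion}
D=\lambda(y)\,M+\bigl(\kappa(y)+O(\tau)\bigr)M^\beta,\qquad
\kappa=\mu^{-\beta}\cX a_i\not\equiv0 .
\end{equation}
Moreover $\kappa=\cX V$, where
\begin{equation}\label{eq:V}
V=-\frac{j}{j+1}\,\mu^{-1/j}\ \text{ if }i=j+1,\qquad V=a_i\,\mu^{-\beta}\ \text{ if }i>j+1 .
\end{equation}
In the second case $\cX\mu=0$.

\paragraph{Step 3. Two loops give an inequality.}
Let $Y_1,Y_2$ be sheets, and attach the indices $1,2$ to their data. Call
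$(y_1,y_2)\in Y_1\times Y_2$ \emph{linked} if $y_2\in y_1+\alpha+S$. For the $2$-gates of
Lemma~\ref{lem:two},
\[
D(\phi_1)+D(\phi_2)=\bigl(\lambda_1(y_1)-\lambda_2(y_2)+o(1)\bigr)E_1 .
\]
Both signs of $E_1$ occur, so $\lambda_1(y_1)=\lambda_2(y_2)$ for every linked pair.

The projections of $\phi_1$ and $\phi_2$ to the sheets along $\omega$ are themselves linked.
Hence the linear terms of \eqref{eq:expansion} cancel exactly. Call a sheet of the pair
\emph{dominant} if its exponent is $\min(\beta_1,\beta_2)$. Let $\tilde V$ and $\tilde\kappa$
be the sums
\[
V_1(y_1)+(-1)^{i_2}V_2(y_2)\qquad\text{and}\qquad\kappa_1(y_1)+(-1)^{i_2}\kappa_2(y_2),
\]
in which only the terms of dominant sheets are kept. Taking $E_1>0$ gives $\tilde\kappa\le0$
for every linked pair.

\paragraph{Step 4. For valleys the inequality is an equality.}
Let $(y_1,y_2)$ be a linked pair on two valleys. Suppose that $Y_1$ is dominant. Otherwise the
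same argument applies with the flow on $Y_2$.

For $y\in Y_1$ near $y_1$, let $y^\sharp=y+(y_2-y_1)+\tau(y)\omega$ be the nearby point of
$Y_2$. Since $\lambda_1(y)=\lambda_2(y^\sharp)$, we have $\cX\tau=0$. Follow the flow
$y(\sigma)$ of $\cX$ on $\Sigma_{j_1}$ for $\sigma\le0$, and put
$y^\sharp(\sigma)=y(\sigma)+(y^\sharp-y)$.

As $y$ varies, these points sweep out two hypersurfaces transverse to $\omega$. By analytic
continuation in $\sigma$, the identities that define a sheet persist on both, and so do the
identities $\cX a_l=0$ for $l<i$. The function $\mu_2(y^\sharp(\sigma))$ has only isolated
zeros. Away from them the two points are a linked pair on sheets. By Step~3,
$d\tilde V/d\sigma=\tilde\kappa\le0$ as long as the flow exists and the dominant $\mu$'s are
positive. Thus $\tilde V(\sigma)\ge\tilde V(0)$ for these $\sigma\le0$.

A dominant term with $i>j+1$ has constant $\mu$ and is bounded. A dominant term with $i=j+1$
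has even $i$, is negative, and tends to $-\infty$ as $\mu\to0$. So the dominant $\mu$'s are
bounded below, uniformly for $y$ near $y_1$. Therefore $y(\sigma)$ exists for all $\sigma\le0$
and stays in a compact subset of $\Sigma_{j_1}$.

Projection along $\omega$ turns $\cX$ into a constant vector field, so its flow preserves a
smooth measure on $\Sigma_{j_1}$. By Poincar\'e recurrence, almost every $y$ near $y_1$ is
backward recurrent, and then so is the pair $(y,y^\sharp)$. The monotone function
$\tilde V(\sigma)$ is therefore constant. Hence $\tilde\kappa(y,y^\sharp)=0$ for all $y$ near
$y_1$. Neither $\kappa_1$ nor $\kappa_2$ vanishes on an open set, so both sheets are dominant:
\begin{equation}\label{eq:balance}
\beta_1=\beta_2,\qquad\kappa_1(y_1)+(-1)^{i_2}\kappa_2(y_2)=0 .
\end{equation}

\paragraph{Step 5. Three loops give a contradiction.}
By Step~1 there are valleys $Y_1,Y_2,Y_3$ and points $y_1,y_2,y_3$ on them such that
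$(y_1,y_2)$ and $(y_2,y_3)$ are linked and $\kappa_1(y_1)\ne0$. By Step~4 the three valleys
have the same exponent $\beta$. Fix a small compact neighbourhood of $y_3$ in $Y_3$. Every line
in the fibre of $y_3$ crosses it with gaps at most some $C_0$.

Fix a small $\varrho>0$, and take the intervals of $\tau$ from the proof of
Lemma~\ref{lem:two}, with $E_1>0$. On the $i$th interval $E_2$ passes between values of
opposite signs, bounded away from zero. So it has a subinterval on which $E_2$ has the sign of
$\kappa_1(y_1)$ and $|E_2|e^{T_i}$ runs over $[\varrho e^{-C_0-3},\varrho]$. Along it
$\phi_2\to y_2$, while $\phi_3$ crosses the chosen part of $Y_3$. Thus $E_3$ changes sign
there.

We obtain $3$-gates with $E_1\to0$, for which $\theta=E_2/E_1$ has the sign of
$\kappa_1(y_1)$ and $c\varrho\le|\theta|\le2\varrho$. The values of $M$ at the three points are
$E_1$, $E_2-E_1$ and $-E_2$. The linear terms of \eqref{eq:expansion} again cancel exactly. By
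\eqref{eq:balance},
\[
\sum_{j=1}^3D(\phi_j)=E_1^\beta\Bigl(\kappa_1(y_1)\bigl(1-(1-\theta)^\beta\bigr)
+O(|\theta|^\beta)+o(1)\Bigr).
\]
Since $\beta>1$, this is positive if $\varrho$ is small and then $T_i$ is large. This
contradicts the hypothesis. \qed

\begin{thebibliography}{99}\small

\bibitem{BBB} M. Berti, L. Biasco, P. Bolle, Drift in phase space: a new variational mechanism
with optimal diffusion time, \emph{J. Math. Pures Appl.} 82 (2003), 613--664;
arXiv:math/0205307.

\bibitem{CKT} R. Camassa, G. Kova\v{c}i\v{c}, S.-K. Tin, A Melnikov method for homoclinic
orbits with many pulses, \emph{Arch. Rational Mech. Anal.} 143 (1998), 105--193.

\bibitem{CL} Q. Chen, R. de la Llave, Analytic genericity of diffusing orbits in a priori
unstable Hamiltonian systems, arXiv:2103.03847.

\bibitem{CY} C.-Q. Cheng, J. Yan, Existence of diffusion orbits in a priori unstable
Hamiltonian systems, \emph{J. Differential Geom.} 67 (2004), 457--517.

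\bibitem{DT} M. Davletshin, D. Treschev, Arnold diffusion in multidimensional a priori unstable
Hamiltonian systems, arXiv:1807.07832.

\bibitem{DGS} A. Delshams, A. Granados, R. G. Schaefer, Arnold diffusion for an a priori
unstable Hamiltonian system with $3+1/2$ degrees of freedom, \emph{Chaos} 34 (2024).

\bibitem{DLS} A. Delshams, R. de la Llave, T. M. Seara, A geometric mechanism for diffusion in
Hamiltonian systems overcoming the large gap problem: heuristics and rigorous verification on a
model, \emph{Mem. Amer. Math. Soc.} 179 (2006).

\bibitem{DS17} A. Delshams, R. G. Schaefer, Arnold diffusion for a complete family of
perturbations, arXiv:1608.08408.

\bibitem{DS18} A. Delshams, R. G. Schaefer, Arnold diffusion for a complete family of
perturbations with two independent harmonics, arXiv:1710.00029.

\bibitem{DZ} A. Delshams, K. Zhang, Generic global diffusion for analytic uncoupled a priori
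unstable systems, arXiv:2412.11349.

\bibitem{Du} R. Dujardin, H\'enon-like mappings in $\mathbb C^2$, \emph{Amer. J. Math.} 126
(2004), 439--472.

\bibitem{GLS} M. Gidea, R. de la Llave, T. M. Seara, A general mechanism of diffusion in
Hamiltonian systems: qualitative results, arXiv:1405.0866.

\bibitem{Gu} A. Gulkanov, The Arnold diffusion conjecture for generic analytic Hamiltonian
systems with three or more degrees of freedom, arXiv:2612.36634.

\bibitem{Mo} J. Moser, The analytic invariants of an area-preserving mapping near a hyperbolic
fixed point, \emph{Comm. Pure Appl. Math.} 9 (1956), 673--692.

\bibitem{T04} D. Treschev, Evolution of slow variables in a priori unstable Hamiltonian
systems, \emph{Nonlinearity} 17 (2004), 1803--1841.

\bibitem{T12} D. Treschev, Arnold diffusion far from strong resonances in multidimensional a
priori unstable Hamiltonian systems, \emph{Nonlinearity} 25 (2012), 2717--2757.

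\end{thebibliography}
\end{document}
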